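\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathrm{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\volH}{\mathrm{vol}_{\mathcal{H}}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bD}{\bar\Delta}
\newcommand{\bR}{\bar R}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spa}{span}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lema}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[pro]{Remark}

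\title[Deformations of squashed $3$-Sasaki metrics]
{A Bochner argument for the deformations of squashed $3$-Sasaki metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagy and Semmelmann proved that every infinitesimal Einstein deformation of the second Einstein metric of a $3$-Sasaki $7$-manifold is a nearly $\G_2$ deformation. They parametrised these deformations by basic eigenfunctions with eigenvalue $24$ and determined the second order obstruction. We give a short proof of all three statements. One Bochner estimate for the canonical $\G_2$ connection, together with an integrality argument along the leaves, shows that a deformation is determined by a single function. The obstruction is read off from the Taylor expansion of an explicit volume form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on nearly $\G_2$ structures}
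A positive $3$-form $\varphi$ on a compact $7$-manifold is nearly $\G_2$ if $\di\varphi=\tau_0\star\varphi$ for a constant $\tau_0\neq0$. Its metric is then Einstein, with Einstein constant $\frac38\tau_0^2$.

Let $(M^7,g,\xi_1,\xi_2,\xi_3)$ be a compact $3$-Sasaki manifold, and put $\V=\spa\{\xi_1,\xi_2,\xi_3\}$ and $\Hh=\V^\perp$. Throughout the paper
$$s=1/\sqrt5 .$$
By \cite{FKMS,GS} the squashed metric $g_s=s^2g|_\V+g|_\Hh$ comes from a nearly $\G_2$ structure $\varphi=\varphi_{1/\sqrt5}$ with $\tau_0=12s$, so that $\Ric=54s^2g_s$. This structure is proper, meaning that its Killing spinor is unique up to scale.

\subsection{Background on deformations}\label{back}
The spaces of infinitesimal Einstein and nearly $\G_2$ deformations are
\begin{align*}
\E_{\mathrm{ess}}(g_s)&=\{h\in\Gamma(\Sym^2_0TM):\ \delta h=0,\ \Delta_Lh=108s^2h\},\\
\E(\varphi)&=E_{-12s},\qquad\text{where } E_\lambda=\{\gamma\in\Omega^3_{27}:\ \star\di\gamma=\lambda\gamma\}.
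\end{align*}
An endomorphism $S$ acts on forms by $S_*=\sum_iSe_i\wedge e_i\hk$, with $\{e_i\}$ an orthonormal frame. The map $\mathbf i(S)=S_*\varphi$ identifies $\Sym^2_0TM$ with $\Lambda^3_{27}$.

We use two results about general compact nearly $\G_2$ manifolds. The first is due to Alexandrov and Semmelmann \cite[Theorem 6.2]{AlS}. For $\tau_0=12s$ it says that
\begin{equation}\label{AS}
\mathbf i(\E_{\mathrm{ess}}(g_s))=E_{-12s}\oplus E_{6s}\oplus F,\qquad
F=\{\gamma\in\Omega^3_{27}:\ \di\di^\star\gamma=72s^2\gamma\}.
\end{equation}
The second is due to Nagy and Semmelmann \cite[Theorem 1.1, Remark 2.3]{NS21}. For a proper structure, the elements of $\E(\varphi)$ which are unobstructed to second order are the zeros of the quadratic map $\mathbf K:\E(\varphi)\to\E(\varphi)^*$ given by
\begin{equation}\label{K}
\mathbf K(\gamma)\gamma'=\int_MP(\gamma,\gamma,\gamma')\,\vol,\qquad
P(\gamma,\gamma,\mathbf i(S))=\sum_i\la Se_i\hk\gamma,e_i\hk\gamma\ra=\la S_*\gamma,\gamma\ra .
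\end{equation}

\subsection{Main result}
A function is basic if it is annihilated by $\xi_1,\xi_2,\xi_3$, and $\Delta_b$ denotes the Laplacian of $g$ on such functions. We give a new proof of the following theorem; the forms in (ii) are defined in section \ref{streq}.

\begin{teo}[Nagy--Semmelmann {\cite[Theorem 1.1]{NS24}}]\label{main}
For every compact $3$-Sasaki manifold $(M^7,g,\xi)$ the following hold.
\begin{itemize}
\item[(i)] The map $\mathbf i$ is an isomorphism from $\E_{\mathrm{ess}}(g_s)$ onto $\E(\varphi)$.
\item[(ii)] The formula
$$\varepsilon(f)=\tfrac{\sqrt5}{6}\Lie_{\grad f}\varphi+\tfrac{12}{\sqrt5}f\big(\varphi-\tfrac{2}{5\sqrt5}\xi^{123}\big)-2\grad f\hk\volH$$
defines an isomorphism $\varepsilon:\ker(\Delta_b-24)\to\E(\varphi)$.
\item[(iii)] The infinitesimal deformations which are unobstructed to second order form the set
$$\mathbf K^{-1}(0)=\varepsilon\big(\{f\in\ker(\Delta_b-24):\ f^2\perp_{L^2}\ker(\Delta_b-24)\}\big).$$
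\end{itemize}
\end{teo}

The only earlier proof known to us is the one in \cite{NS24}, which also starts from the results of section \ref{back}. It decomposes the Hodge Laplacian on $3$-forms into blocks along $\V\oplus\Hh$. It then uncouples the blocks through semi-exact sequences and proves a series of eigenvalue estimates for the horizontal Laplacian. Part (iii) is obtained there by evaluating $P$ on each component of $\varepsilon(f)$.

These steps are not needed here, for two reasons. First, the standard Laplacian $\bD$ of the canonical connection is already diagonal with respect to the five $\mathrm{SO}(4)$-summands of $\Lambda^3_{27}$. Its eigenvalues on the spaces in \eqref{AS} are at most $24$, while its curvature term on two of the summands equals $\frac{144}5$ and $24$. Those two components vanish, and what remains is easy to solve. Second, the obstruction is the third derivative of a diffeomorphism invariant functional. The Lie derivative in $\varepsilon(f)$, which contains all second derivatives of $f$, can therefore be discarded. The case where $g$ has constant curvature needs no separate treatment.

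Several ingredients come from earlier work. The operator $\bD$ was applied to deformations of homogeneous nearly $\G_2$ structures in \cite{AlS}, and its commutation properties are studied in \cite{SW19}. Its restriction to horizontal $1$-forms appears in a remark in \cite{NS24}. The reduction of the canonical connection and the shape of its curvature are special cases of results in \cite{AD,ADS}. Estimating a standard Laplacian on each parallel subbundle is an established method in quaternion-K\"ahler geometry \cite{SW02}; Homma and Semmelmann \cite{HS} recently used it to describe infinitesimal Einstein deformations in that setting. The variational description of nearly $\G_2$ structures goes back to Hitchin \cite{Hi}, see also \cite{SF}. From \cite{NS24} we take the notation, the formula for $\varepsilon$, and the idea of exploiting the integrality of $\mathfrak{su}(2)$ spectra. No result of that paper is assumed. Its separate theorem on destabilising directions is not considered here.

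\subsection{Outline of the paper}
Section \ref{prel} fixes conventions. Section \ref{lap} contains the Bochner estimate. Parts (i) and (ii) of Theorem \ref{main} are proved in section \ref{def}, and part (iii) in section \ref{obs}.

\section{Preliminaries}\label{prel}

\subsection{The structure equations}\label{streq}
The indices $(a,b,c)$ always form a cyclic permutation of $(1,2,3)$. The forms $\xi^a=g(\xi_a,\cdot)$ satisfy $\di\xi^a=2\omega_a-2\xi^{bc}$, where $\xi^{bc}=\xi^b\wedge\xi^c$. Here $\omega_a=-g(I_a\cdot,\cdot)$ for orthogonal complex structures $I_a$ on $\Hh$ with $I_aI_b=I_c$. We orient $\Hh$ by $\volH=\frac12\omega_a^2$, so that the $\omega_a$ span $\Lambda^+\Hh$.

From now on all metric notions refer to $g_s$, including the identification of vectors with $1$-forms. The fields $Z_a=\xi_a/s$ are orthonormal Killing fields with duals $Z^a=s\xi^a$, and
$$\varphi=Z^{123}+\sum_aZ^a\wedge\omega_a,\qquad
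\psi=\star\varphi=\volH+\sum_aZ^{bc}\wedge\omega_a,\qquad \vol=Z^{123}\wedge\volH .$$
Since $1/s=5s$, we have
\begin{equation}\label{str}
\di Z^a=2s\,\omega_a-10s\,Z^{bc},\qquad \di Z^{123}=2s(\psi-\volH),\qquad \di\varphi=12s\,\psi .
\end{equation}
If $\alpha$ is a horizontal form and $\di_\Hh\alpha$ is the horizontal part of $\di\alpha$, Cartan's formula gives
\begin{equation}\label{cartan}
\di\alpha=\di_\Hh\alpha+\sum_aZ^a\wedge\Lie_{Z_a}\alpha .
\end{equation}
Moreover
\begin{equation}\label{lie}
[\xi_a,\xi_b]=2\xi_c,\qquad \Lie_{\xi_a}I_a=0,\qquad \Lie_{\xi_a}I_b=-\Lie_{\xi_b}I_a=2I_c .
\end{equation}
Thus the $\xi_a$ generate a right action of the unit quaternions $S^3$ which preserves $\varphi$ and $\V$. On a finite dimensional invariant space of forms, the Casimir operator $\C=-\sum_a\Lie_{\xi_a}^2$ is diagonalisable with eigenvalues among $m(m+2)$, $m=0,1,2,\dots$

A basic function $f$ has the same gradient and the same Laplacian for $g$ and $g_s$. The form $\grad f\hk\volH$ is basic, whence
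\begin{equation}\label{div}
\di(\grad f\hk\volH)=-(\Delta_bf)\volH .
\end{equation}

\subsection{$\G_2$ and $\mathrm{SO}(4)$-modules}
Recall the orthogonal splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\mathbb R\varphi\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, where $\Lambda^2_7=TM\hk\varphi$ and $\Lambda^3_7=TM\hk\psi$. We view a $2$-form $\beta$ as the endomorphism $Y\mapsto Y\hk\beta$. The stabiliser of $\V$ in $\G_2$ is $\mathrm{SO}(4)$, with Lie algebra
$$\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)=\spa\{\Omega_1,\Omega_2,\Omega_3\}\oplus\Lambda^-\Hh,\qquad \Omega_a=\omega_a-2Z^{bc}.$$
For $k+l$ even, let $V_{k,l}$ be the real bundle associated with the representation $\Sym^k\mathbb C^2\otimes\Sym^l\mathbb C^2$. Then $\V\cong\Lambda^+\Hh\cong V_{2,0}$, $\Hh\cong V_{1,1}$ and $\Lambda^-\Hh\cong V_{0,2}$. Since $\Omega_a$ acts on $\Hh$ as $-I_a$, the Casimir element is normalised by
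\begin{equation}\label{cas}
-\sum_a(\Omega_a)_*^2=k(k+2)\quad\text{on }V_{k,l}.
\end{equation}
Expand $\Lambda^2(\V\oplus\Hh)$ and $\Lambda^3(\V\oplus\Hh)$ by the Clebsch--Gordan rule, and remove $\Lambda^2_7$ and $\mathbb R\varphi\oplus\Lambda^3_7$. This leaves
\begin{equation}\label{split}
\begin{split}
\Lambda^2_{14}&=\spa\{\Omega_a\}\oplus\Lambda^-\Hh\oplus V_{3,1},\\
\Lambda^3_{27}&=\mathbb R\tphi\oplus(\Hh\hk\chi)\oplus(\V\wedge\Lambda^-\Hh)\oplus V_{4,0}\oplus V_{3,1},
\end{split}
\end{equation}
where
$$\tphi=\varphi-7Z^{123},\qquad\chi=\psi-4\volH .$$
The coefficients $7$ and $4$ are fixed by $\tphi\perp\varphi$ and by $X\hk\chi\perp X\hk\psi$ for $X\in\Hh$. From \eqref{str} and the rule $\star(X\hk\alpha)=\star\alpha\wedge X$ we get
\begin{equation}\label{star}
\star\di\tphi=-2s\,\tphi,\qquad \star(X\hk\psi)=\varphi\wedge X,\qquad\star(X\hk\chi)=(\varphi-4Z^{123})\wedge X .
\end{equation}

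\subsection{The linearised equation}\label{lin}
Let $v(\phi)$ be the volume form of a positive $3$-form $\phi$. It satisfies $v(A^*\phi)=(\det A)\,v(\phi)$ for $A\in\mathrm{GL}^+(TM)$, and $Dv_\phi(\eta)=\frac13\eta\wedge\star_\phi\phi$. The derivative at $\varphi$ of the map $\phi\mapsto\star_\phi\phi$ is
$$J=\star\big(\tfrac43\pi_1+\pi_7-\pi_{27}\big),$$
where $\pi_k$ are the projections onto the summands of $\Lambda^3$; see \cite{Br,Hi} for these facts. Hence the linearisation of $\di\phi=12s\star_\phi\phi$ at $\varphi$ is
$$L\eta=\di\eta-12s\,J\eta,\qquad\text{and}\qquad\E(\varphi)=\ker L\cap\Omega^3_{27}.$$
By naturality, $J\Lie_Y\varphi=\Lie_Y\psi$ and $L\Lie_Y\varphi=0$ for every vector field $Y$.

\section{The standard Laplacian}\label{lap}

\subsection{Comparison with the Hodge Laplacian}
The canonical connection
$$\bn_XY=\nabla_XY+s\,\varphi(X,Y,\cdot)$$
preserves $\varphi$; see \cite[section 2]{AlS}, where the opposite orientation is used. Its torsion $T=2s\varphi$ is parallel and totally skew. Consequently its curvature $\bR(X,Y)=[\bn_X,\bn_Y]-\bn_{[X,Y]}$ is a symmetric element of $\Lambda^2\otimes\Lambda^2$, and its Ricci tensor is
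\begin{equation}\label{ric}
\overline{\Ric}_{ij}=\Ric_{ij}-\tfrac14\sum_{k,l}T_{ikl}T_{jkl}=(54s^2-6s^2)\delta_{ij}=48s^2\delta_{ij}.
\end{equation}
The standard Laplacian is the self-adjoint operator
$$\bD=\bn^\star\bn+q(\bR),\qquad q(\bR)=\sum_{i<j}(e_i\wedge e_j)_*\bR(e_i,e_j)_* .$$
On functions it is the usual Laplacian $\Delta$, and on $TM$ we have $q(\bR)=\overline{\Ric}$. The next lemma is known in substance \cite{AlS,SW19}; we include a direct proof.

\begin{lema}\label{comp}
The operator $\bD$ commutes with $\di$ and $\di^\star$. On $E_\lambda$, for any $\lambda\in\mathbb R$, it equals $\Delta+2s\lambda$.
\end{lema}

\begin{proof}
Write $\epsilon_i=e_i\wedge$ and $\iota_i=e_i\hk$, and sum over repeated indices. Put $\bar\di=\epsilon_i\bn_i$ and $\bar\delta=-\iota_i\bn_i$. Then $\di=\bar\di+B$ with $B=(\iota_kT)\wedge\iota_k$. The Ricci identity $\bn^2_{ij}-\bn^2_{ji}=\bR(e_i,e_j)_*-T_{ijk}\bn_k$ gives
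$$\bar\di\bar\delta+\bar\delta\bar\di=\bn^\star\bn-\epsilon_i\iota_j(\bn^2_{ij}-\bn^2_{ji})=\bD+T_{ijk}\epsilon_i\iota_j\bn_k .$$
As $B$ is parallel, $B\bar\delta+\bar\delta B=-(B\iota_k+\iota_kB)\bn_k=-T_{ijk}\epsilon_i\iota_j\bn_k$. Adding, we find
$$\bD=\di\bar\delta+\bar\delta\di .$$
So $\bD$ commutes with $\di$ and, being self-adjoint, with $\di^\star$.

The difference $\bar\delta-\di^\star$ is induced by a $\G_2$-equivariant map $\Lambda^p\to\Lambda^{p-1}$. By Schur's lemma it vanishes on $\Lambda^3_{27}$ and equals $c_0\star$ on $\Lambda^4_{27}$, for some constant $c_0$. Thus $\bD=\Delta+c_0\lambda$ on $E_\lambda$. If $\lambda\neq0$, the forms in $E_\lambda$ are coclosed and $\Delta=\lambda^2$ on them. The form $\tphi\in E_{-2s}$ is parallel by \eqref{nablaZ} below, so $0=4s^2-2sc_0$ and $c_0=2s$.
\end{proof}

Since $F\subset E_0$, the lemma gives
\begin{equation}\label{eig}
\bD=120s^2=24\ \text{ on }E_{-12s},\qquad \bD=48s^2\ \text{ on }E_{6s},\qquad\bD=72s^2\ \text{ on }F .
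\end{equation}

\subsection{The Bochner estimate}
As $Z_a$ is Killing, we have $\nabla Z^a=\frac12\di Z^a$. Hence $\bn Z^a=\frac12\di Z^a-sZ_a\hk\varphi=-6sZ^{bc}$, that is,
\begin{equation}\label{nablaZ}
\bn Z_a=6s\,(Z^c\otimes Z_b-Z^b\otimes Z_c).
\end{equation}
So $\bn$ preserves $\V$ and is an $\mathrm{SO}(4)$-connection. In particular $\bR\in\Sym^2\mathfrak{so}(4)$, and both $\bn$ and $\bD$ preserve every summand in \eqref{split}.

\begin{pro}\label{boch}
All eigenvalues of $\bD$ on $V_{4,0}$ and on $V_{3,1}$ are strictly greater than $24$.
\end{pro}

\begin{proof}
Differentiate \eqref{nablaZ} and use $\di Z^a+6sZ^{bc}=2s\,\Omega_a$ to obtain
$$\bR(\cdot,\cdot)Z_a=12s^2(\Omega_c\otimes Z_b-\Omega_b\otimes Z_c).$$
The first factor of $\mathfrak{so}(4)$ acts faithfully on $\V$, with $Z_a\hk\Omega_c=-2Z_b$ and $Z_a\hk\Omega_b=2Z_c$. The second factor acts trivially. Since $\bR$ is symmetric, it follows that
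$$\bR=-6s^2\sum_a\Omega_a\otimes\Omega_a+R^-,\qquad R^-\in\Sym^2\Lambda^-\Hh .$$
The anticommutator of two elements of $\mathfrak{sp}(1)$ acts on $\mathbb C^2$ as a scalar. Therefore $q(R^-)$ acts on $V_{k,1}$ by a function $\rho$ which does not depend on $k$, and it acts on $V_{k,0}$ by zero. By \eqref{cas},
$$q(\bR)=6s^2k(k+2)+l\rho\quad\text{on }V_{k,l},\quad l=0,1 .$$
On $\Hh=V_{1,1}$ this equals $48s^2$ by \eqref{ric}, so $\rho=30s^2$. Hence
$$q(\bR)=144s^2>24\ \text{ on }V_{4,0},\qquad q(\bR)=120s^2=24\ \text{ on }V_{3,1}.$$
Integrating by parts, an eigensection with eigenvalue at most $24$ must be a parallel section of $V_{3,1}$. Such a section is annihilated by $\bR(Z_b,Z_c)=12s^2\Omega_a$ for all $a$, so it vanishes by \eqref{cas}.
\end{proof}

\section{Infinitesimal deformations}\label{def}

\subsection{Two lemmas}
By \eqref{eig} and Proposition \ref{boch}, a form $\gamma$ in $E_{-12s}$, $E_{6s}$ or $F$ has no component in $V_{4,0}\oplus V_{3,1}$. Thus
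\begin{equation}\label{red}
\gamma=u\,\tphi+X\hk\chi+\sum_aZ^a\wedge\sigma_a,\qquad u\in C^\infty M,\quad X\in\Gamma(\Hh),\quad\sigma_a\in\Gamma(\Lambda^-\Hh).
\end{equation}
The function $u=-\frac16\gamma(Z_1,Z_2,Z_3)$ satisfies $\Delta u=\nu u$, where $\nu$ is the corresponding eigenvalue in \eqref{eig}.

\begin{lema}\label{codiff}
For $\gamma$ as in \eqref{red} we have $\la\di^\star\gamma,\omega_a+3Z^{bc}\ra=16\,Z_a(u)$.
\end{lema}

\begin{proof}
Put $\theta=\omega_a+3Z^{bc}$. We saw in the proof of Lemma \ref{comp} that $\di^\star=\bar\delta$ on $\Omega^3_{27}$, so
$$\la\di^\star\gamma,\theta\ra=-\sum_i\la\bn_i\gamma,e_i\wedge\theta\ra .$$
The forms $e_i\wedge\theta$ are orthogonal to $\V\wedge\Lambda^-\Hh$. They are also orthogonal to $\Hh\hk\chi$, because the contraction of $\chi$ with $\theta$ is the vertical form $(2Z^{bc}-3\omega_a)+3\omega_a=2Z^{bc}$. Both subbundles are parallel, so only $u\tphi$ contributes. Its contribution is $-\la\tphi,\di u\wedge\theta\ra=-(2-18)Z_a(u)$.
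\end{proof}

\begin{lema}\label{int}
Let $\alpha=(\alpha_1,\dots,\alpha_n)^T$ be a column of $p$-forms on $M$ such that
$$N_0\alpha+\sum_aN_a\Lie_{\xi_a}\alpha=\kappa\alpha,$$
where $N_0,\dots,N_3$ are integer $n\times n$ matrices and $\kappa\in\mathbb Q\setminus\mathbb Z$. Then $\alpha=0$.
\end{lema}

\begin{proof}
Fix $p$ tangent vectors at a point of $M$. For $y\in S^3$, let $w(y)\in\mathbb R^n$ be the value on these vectors of the pull-back of $\alpha$ by $y$. Then $Qw=\kappa w$ for $Q=N_0+\sum_aN_a\partial_a$, where $\partial_1,\partial_2,\partial_3$ are the vector fields $y\mapsto yi,\,yj,\,yk$. These are divergence free on $S^3$, and they are linear fields on $\mathbb R^4$ with integer coefficients.

Hence the adjoint $Q^\star=N_0^T-\sum_aN_a^T\partial_a$ acts by an integer matrix on the $\mathbb R^n$-valued homogeneous polynomials of each degree. A rational eigenvalue of an integer matrix is an integer, so $Q^\star-\kappa$ is surjective on polynomials. Thus $w$ is orthogonal in $L^2(S^3)$ to all polynomials, and $w=0$.
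\end{proof}

\subsection{Coclosed eigenforms}

\begin{pro}\label{cocl}
Let $\gamma\in E_\lambda$ with $\lambda\in\{-12s,6s\}$. Then $u$ is basic, and $u=0$ implies $\gamma=0$.
\end{pro}

\begin{proof}
Since $\di^\star\gamma=0$, Lemma \ref{codiff} shows that $u$ is basic. Suppose that $u=0$, so that
\begin{align*}
\gamma&=-\sum_aZ^{bc}\wedge I_aX+\sum_aZ^a\wedge\sigma_a-3X\hk\volH,\\
\star\gamma&=(\varphi-4Z^{123})\wedge X-\sum_aZ^{bc}\wedge\sigma_a .
\end{align*}
By \eqref{str} and \eqref{cartan}, the terms of $\di\gamma=\lambda\star\gamma$ with three vertical factors give
$$\sum_a\Lie_{\xi_a}(I_aX)=3s\lambda X,\qquad 3s\lambda\in\{-\tfrac{36}5,\tfrac{18}5\}.$$
Apply $I_1,I_2,I_3$ to this equation and move them past the Lie derivatives using \eqref{lie}. The four equations form a system with integer coefficients for $(X,I_1X,I_2X,I_3X)$, of the type in Lemma \ref{int}. Hence $X=0$.

The terms with two vertical factors now give
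$$\Lie_{\xi_b}\sigma_c-\Lie_{\xi_c}\sigma_b-2\sigma_a=-s\lambda\,\sigma_a,\qquad -s\lambda\in\{\tfrac{12}5,-\tfrac65\}.$$
By Lemma \ref{int} again, $\sigma_1=\sigma_2=\sigma_3=0$.
\end{proof}

\subsection{Closed eigenforms}

\begin{pro}\label{cl}
The space $F$ is zero.
\end{pro}

\begin{proof}
The space $F$ consists of closed eigenforms of $\Delta$, so it is finite dimensional. It is also $S^3$-invariant. It therefore suffices to consider $\gamma\in F$ with $\C\gamma=m(m+2)\gamma$. By equivariance, $u$ and $\beta=\di^\star\gamma$ satisfy the same equation. We have
$$\tfrac{72}5\|u\|^2=\|\di u\|^2\geq\sum_a\|Z_a(u)\|^2=5m(m+2)\|u\|^2,$$
so $m=0$ or $u=0$. In both cases $u$ is basic.

We claim that $\beta$ is a section of $\Lambda^-\Hh$. For any vector field $Y$, the form $Y\hk\di\varphi$ lies in $\Lambda^3_7$ and $J\Lie_Y\varphi=\di(Y\hk\psi)$. Since $\gamma$ is closed,
$$(\beta,Y\hk\varphi)_{L^2}=(\gamma,\Lie_Y\varphi)_{L^2}=-\int_M\gamma\wedge J\Lie_Y\varphi=0 .$$
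So $\beta\in\Omega^2_{14}$. By Lemma \ref{comp} we have $\bD\beta=\frac{72}5\beta$, and Proposition \ref{boch} removes the component of $\beta$ in $V_{3,1}$. Lemma \ref{codiff} removes the components along the $\Omega_a$, since $u$ is basic and $\la\Omega_a,\omega_a+3Z^{bc}\ra=-4$. The claim follows from \eqref{split}.

Now $\star\beta=-Z^{123}\wedge\beta$ is closed and $\di Z^{123}\wedge\beta=0$, so $\di_\Hh\beta=0$. By \eqref{cartan},
$$\tfrac{72}5\|\beta\|^2=\|\di\beta\|^2=\sum_a\|\Lie_{Z_a}\beta\|^2=5m(m+2)\|\beta\|^2 .$$
As $\frac{72}{5}$ is not an integer, $\beta=0$. Hence $\gamma=\frac5{72}\di\beta=0$.
\end{proof}

\subsection{The embedding of $\ker(\Delta_b-24)$}
Let $f\in\ker(\Delta_b-24)$. With $\zeta=\varphi-2Z^{123}$ and $U=\grad f$, the definition of $\varepsilon$ reads
\begin{equation}\label{eps}
\varepsilon(f)=\tfrac1{6s}\Lie_U\varphi+\eta_f,\qquad\eta_f=12sf\zeta-2\,U\hk\volH .
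\end{equation}

\begin{pro}\label{emb}
We have $L\eta_f=0$ and $\varepsilon(f)\in\E(\varphi)$. The function $u$ attached to $\varepsilon(f)$ is $2sf$.
\end{pro}

\begin{proof}
For $X\in\Hh$ we have the type decompositions
\begin{equation}\label{types}
\zeta=\tfrac57\varphi+\tfrac27\tphi,\qquad X\hk\volH=\tfrac14X\hk\psi-\tfrac14X\hk\chi .
\end{equation}
Together with \eqref{star} they give
\begin{equation}\label{J}
J\zeta=\tfrac23\psi+2\volH,\qquad J(X\hk\volH)=\tfrac12\zeta\wedge X .
\end{equation}
By \eqref{str}, $\di\zeta=8s\psi+4s\volH$. Using \eqref{div} we find
\begin{align*}
J\eta_f&=\di f\wedge\zeta+8sf\psi+24sf\volH,\\
\di\eta_f&=12s\,(\di f\wedge\zeta+8sf\psi+4sf\volH)+48f\volH .
\end{align*}
Since $48=12s\cdot20s$, this shows $L\eta_f=0$, and therefore $L\varepsilon(f)=0$.

A nearly $\G_2$ form satisfies $\nabla_U\varphi=\frac14U\hk\di\varphi$, so $\Lie_U\varphi=3s\,U\hk\psi+(\nabla\di f)_*\varphi$. The Hessian $\nabla\di f$ is symmetric with trace $-24f$. Hence, by \eqref{types},
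$$\pi_7\,\varepsilon(f)=\big(\tfrac12-\tfrac12\big)U\hk\psi=0,\qquad
\pi_1\,\varepsilon(f)=\big(-\tfrac1{6s}\cdot\tfrac{72}7+\tfrac{60s}7\big)f\varphi=0 .$$
Thus $\varepsilon(f)\in\ker L\cap\Omega^3_{27}=\E(\varphi)$.

Finally $[U,Z_a]=0$, so $(\Lie_U\varphi)(Z_1,Z_2,Z_3)=0$. It follows that $\varepsilon(f)(Z_1,Z_2,Z_3)=-12sf$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i), (ii)}
By the Lichnerowicz estimate, the non-zero eigenvalues of $\Delta$ on functions are at least $\frac76\cdot54s^2=63s^2$. If $\gamma\in E_{6s}$, then $\Delta u=48s^2u$. So $u=0$, and $\gamma=0$ by Proposition \ref{cocl}. Together with Proposition \ref{cl} and \eqref{AS}, this proves (i).

By Proposition \ref{cocl}, the map $\gamma\mapsto u/(2s)$ injects $\E(\varphi)$ into $\ker(\Delta_b-24)$. By Proposition \ref{emb}, $\varepsilon$ is a right inverse of this map. So both are isomorphisms, which proves (ii). \qed

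\section{The obstruction polynomial}\label{obs}

\subsection{Removing the Lie derivative}
Derivatives of $v$ are taken at $\varphi$ unless another base point is indicated. By section \ref{lin}, $D^2v(\eta,\eta')=\frac13\eta'\wedge J\eta$. Part (i) of the next lemma is a variant of \cite[Remark 2.3]{NS21}.

\begin{lema}\label{third}
\begin{itemize}
\item[(i)] For $\gamma,\gamma'\in\Lambda^3_{27}$ we have $P(\gamma,\gamma,\gamma')\,\vol=\frac32D^3v(\gamma,\gamma,\gamma')$.
\item[(ii)] For $\eta,\eta'\in\ker L$ and any vector field $Y$ we have $\int_MD^3v(\eta,\eta',\Lie_Y\varphi)=0$.
\end{itemize}
\end{lema}

\begin{proof}
(i) Write $\gamma'=S_*\varphi$ with $S$ symmetric and trace free. The equivariance of $v$ gives $Dv_\phi(S_*\phi)=0$ for all positive $\phi$. Differentiating twice along $\phi=\varphi+t\gamma$ and using $J\gamma=-\star\gamma$, we get
$$D^3v(\gamma,\gamma,\gamma')=-2D^2v(\gamma,S_*\gamma)=\tfrac23\la S_*\gamma,\gamma\ra\vol .$$
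Now compare with \eqref{K}.

(ii) Consider the functional $\mathcal S(\phi)=\int_M\big(\frac12\phi\wedge\di\phi-36s\,v(\phi)\big)$. At $\varphi$ we have
$$D^2\mathcal S(\eta,\alpha)=\int_M\alpha\wedge L\eta,\qquad D^3\mathcal S=-36s\int_MD^3v .$$
Diffeomorphism invariance gives $D\mathcal S_\phi(\Lie_Y\phi)=0$ for all $\phi$ near $\varphi$. Differentiating in the directions $\eta$ and $\eta'$ yields
$$D^3\mathcal S(\eta,\eta',\Lie_Y\varphi)+D^2\mathcal S(\eta,\Lie_Y\eta')+D^2\mathcal S(\eta',\Lie_Y\eta)=0 .$$
The last two terms vanish because $L\eta=L\eta'=0$.
\end{proof}

\subsection{Expansion of the volume form}

\begin{teo}\label{cubic}
For $f,h\in\ker(\Delta_b-24)$ we have
$$\mathbf K(\varepsilon(f))\,\varepsilon(h)=-\frac{912}{\sqrt5}\int_Mf^2h\,\vol .$$
\end{teo}

\begin{proof}
Both summands of $\varepsilon(f)$ in \eqref{eps} lie in $\ker L$. By Lemma \ref{third},
\begin{equation}\label{Kv}
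\mathbf K(\varepsilon(f))\,\varepsilon(f)=\tfrac32\int_MD^3v(\eta_f,\eta_f,\eta_f).
\end{equation}
So we need the coefficient of $t^3$ in $v(\varphi+t\eta_f)$, which is a pointwise computation.

For $X\in\Hh$ the form $v(\varphi+X\hk\volH)$ is even in $X$, as one sees by applying $\mathrm{id}_\V\oplus(-\mathrm{id}_\Hh)$. By \eqref{J} its quadratic term is $\frac1{12}(X\hk\volH)\wedge\zeta\wedge X$. Thus
$$v(\varphi+X\hk\volH)=\big(1-\tfrac1{12}|X|^2+O(|X|^4)\big)\vol .$$
Put $x=12stf$, so that
$$\varphi+t\eta_f=(1-x)Z^{123}+(1+x)\sum_aZ^a\wedge\omega_a-2t\,U\hk\volH .$$
For small $t$ define $p,r>0$ by $p^3=1-x$ and $pr^2=1+x$, and let $A=p\,\mathrm{id}_\V\oplus r\,\mathrm{id}_\Hh$. Then $\varphi+t\eta_f=A^*(\varphi-2tr^{-3}U\hk\volH)$ and $\det A=p^3r^4$. Hence
$$\frac{v(\varphi+t\eta_f)}{\vol}=(1-x)^{1/3}(1+x)^2-\frac{t^2}3\,\frac{(1-x)^{4/3}}{1+x}\,|\di f|^2+O(t^4).$$
The term of order three in $t$ is
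$$-\tfrac{50}{81}x^3+\tfrac79xt^2|\di f|^2=\tfrac s3\big(-640f^3+28f|\di f|^2\big)t^3 .$$
Since $\int_Mf|\di f|^2\vol=\frac12\int_Mf^2\Delta f\,\vol=12\int_Mf^3\vol$, equation \eqref{Kv} becomes
$$\mathbf K(\varepsilon(f))\,\varepsilon(f)=\tfrac32\cdot6\cdot\tfrac s3\,(-640+336)\int_Mf^3\vol=-912s\int_Mf^3\vol .$$
As $D^3v$ is symmetric, the claim follows by polarisation and Lemma \ref{third} (i).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main} (iii).}
By part (ii) and Theorem \ref{cubic}, $\mathbf K(\varepsilon(f))=0$ if and only if $\int_Mf^2h\,\vol=0$ for all $h\in\ker(\Delta_b-24)$. Since $\varphi$ is proper, the zeros of $\mathbf K$ are the deformations which are unobstructed to second order, as recalled in section \ref{back}. \qed

\begin{rema}
For the form $3\varepsilon(f)$, Theorem \ref{cubic} gives the cubic constant $-24624/\sqrt5$, whereas \cite[section 8]{NS24} finds $-33264/\sqrt5$. The difference comes from the formula for $\int_Mf\sum_a|\di_\Hh I_a\di f|^2\vol$ in Lemma 8.4 (iii) there, which omits a factor $3$ arising from the sum over $a$. With that factor restored the two computations agree. Theorem \ref{main} only requires the constant to be non-zero.
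\end{rema}

\end{document}
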